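\documentclass[aps,prd,onecolumn,showkeys,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\begin{document}

\title{Singularities and closed-form solvability of varying vacuum cosmologies with several fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cosmology; Running vacuum; Integrability; Singularity}

\begin{abstract}
We determine which running vacuum cosmologies can be solved in closed form when conserved fluids or spatial curvature are present, in addition to the fluid that interacts with the vacuum. For rational $\Lambda(H)$ growing faster than $H^2$, and any number of conserved components, we prove that there are exactly three solvable families, and we solve them. In particular, the $H^4$ model with radiation and dust is solved by Bessel functions. Outside these families no first integral is differentially algebraic. We also classify the solvable models $\Lambda=c_0+c_1H^2+c_2H^{-n}$ for every real $|n|>2$. Finally, we find the singular solutions for $n<-2$, where the Painlev\'e test does not apply.
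\end{abstract}
\maketitle

\section{Introduction}

The acceleration of the universe \cite{SN} is described most simply by a cosmological constant, but the observed size of that constant has no accepted explanation \cite{Wein}. This has motivated running vacuum models, in which $\Lambda$ is a function of the Hubble rate $H$. With a term $H^4$, these models pass from an early de Sitter stage to a radiation era and end in a second de Sitter stage \cite{Lima,Perico}; see \cite{Sola} for their present status.

With a single fluid the field equations are separable. A realistic universe contains both radiation and dust, and separability is lost once the second component is conserved on its own. Basilakos, Paliathanasis, Barrow and Papagiannopoulos \cite{BPBP} studied this problem for
\begin{equation}
\Lambda(H)=c_0+c_1H^2+c_2H^{-n}. \label{family}
\end{equation}
They used the Ablowitz--Ramani--Segur (ARS) algorithm to construct series around the singularity. They noted that the method fails for $n<-2$, which is the range relevant to inflation, and that no closed-form solution with both radiation and dust was available. Later work treated critical points of related models \cite{Papa,Pano} and series solutions with particle creation \cite{Pan}. Neither method decides whether a closed form exists.

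The closest mathematical result that we know is due to Demina \cite{Demina}, who gave criteria for polynomial Li\'enard systems to have a Liouvillian first integral. A polynomial $\Lambda(H)$ with one conserved component leads to such a system. Her criteria do not cover further components, non-polynomial $\Lambda(H)$, or solutions in terms of non-Liouvillian special functions.

Our purpose is to settle the question for all rational $\Lambda(H)$ that grow faster than $H^2$, and for (\ref{family}) with any real $|n|>2$. The number of conserved components and their equations of state are arbitrary. We allow closed forms built from any functions that satisfy algebraic differential equations. The main tool is an expansion in powers of the scale factor, which turns a closed-form first integral into a symmetry of the field equations.

In Section \ref{model} we set up the model and state the results. Section \ref{exact} gives the exact solutions. In Section \ref{sing} we study the singularity and derive the integrability conditions, which are solved in Section \ref{class}. Section \ref{con} contains our conclusions.

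\section{Varying vacuum with several fluids}\label{model}

We work in a FLRW spacetime with $8\pi G=1$. The vacuum exchanges energy with one fluid, of density $\rho$ and pressure $(\gamma-1)\rho$, where $\gamma>0$. The other components are conserved, so $\rho_j=\rho_{j0}a^{-3\gamma_j}$, with $\gamma_j>0$. Spatial curvature $K$ is the component with $\gamma_j=2/3$ and $\rho_{j0}=-3K$. The field equations are
\begin{equation}
3H^2=\Lambda+\rho+\sum_j\rho_j,\qquad 2\dot H=-\gamma\rho-\sum_j\gamma_j\rho_j .
\end{equation}
Let a prime denote differentiation with respect to $N=\ln a$. Eliminating $\rho$ gives the master equation\footnote{The two-fluid equation in \cite{BPBP} has $w_2\rho_{20}$ where this elimination gives $(w_2-w_1)\rho_{20}$. Our results for (\ref{master}) hold for any non-zero constants $C_j$.}
\begin{equation}
HH'=f(H)+S,\qquad f=\frac{\gamma}{2}\left(\Lambda-3H^2\right),\qquad S=\sum_{j=1}^{r}C_ja^{-m_j}, \label{master}
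\end{equation}
where $m_j=3\gamma_j$ and $C_j=\frac12(\gamma-\gamma_j)\rho_{j0}$. Components with $\gamma_j=\gamma$ drop out, and $S=0$ is the separable case. We therefore assume
\[
r\geq1,\qquad m_1>\dots>m_r>0,\qquad C_j\neq0,
\]
and write $m=m_1$ and $C=C_1$. When $\Lambda$ has a quadratic term $c_1H^2$ we put $\bar m=\gamma(3-c_1)$, so that the corresponding term of $f$ is $-\bar mH^2/2$.

An analytic function is \emph{differentially algebraic} if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\CC$. Elementary, Bessel, hypergeometric, Heun, elliptic and Painlev\'e functions with fixed parameters have this property. It is preserved by algebraic operations, composition, inversion and integration of closed one-forms.

We call (\ref{master}) \emph{integrable} if, near some point, it has a non-constant differentially algebraic first integral $I(N,H)$. Suppose that the general solution, $H(a)$ or $a(t)$, is given by a finite explicit, implicit or parametric formula made from these functions and operations. Solving for the integration constant then produces such an $I$. Hence non-integrability excludes every formula of this kind.

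\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\Lambda(H)$ be rational, with $f\sim AH^d$ as $H\to\infty$, where $A\ne0$ and $d\geq3$. Equation (\ref{master}) is integrable if and only if one of the following holds.}

\textbf{Case A:} \emph{$\Lambda=c_0+c_1H^2+c_2H^4$, with any $r$.}

\textbf{Case B:} \emph{$r=1$ and, for a constant $h$ which vanishes if $d$ is odd,}
\begin{equation}
f=A(H^2-h)^{d/2}-\frac md\,(H^2-h). \label{caseB}
\end{equation}

\textbf{Case C:} \emph{$r=1$ and, for a constant $H_*\neq0$,}
\begin{equation}
f=\frac m3H_*^2\left(x^3-x^2-3x-1\right),\qquad x=H/H_* . \label{caseC}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\Lambda$ be given by (\ref{family}) with $c_2\neq0$ and $n$ real. Assume that $n<-2$, or that $n>0$ and $2/n$ is not an integer. Equation (\ref{master}) is integrable if and only if $n=-4$, or}
\begin{equation}
c_0=0,\qquad r=1,\qquad 2m=-n\bar m. \label{res}
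\end{equation}

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $r=1$, and let $\Lambda$ be a Laurent polynomial with a pole at $H=0$ and with $\Lambda=c_1H^2+O(H)$ at infinity. If $\bar m/m$ is irrational, then (\ref{master}) is not integrable.}
\medskip

Theorem 2 covers every real $|n|>2$. For given fluids and $r=1$, Theorem 3 covers $n=1$ and $n=2$ for all but countably many values of $c_1$.

\section{Analytical solutions}\label{exact}

We first solve the three cases. This proves the ``if'' parts of Theorems 1 and 2.

\subsection{Case A: Quartic vacuum}

For $\Lambda=c_0+c_1H^2+c_2H^4$, Eq.~(\ref{master}) is a Riccati equation for $H^2$. The usual substitution gives
\begin{equation}
H^2=\frac{1}{\gamma c_2}\left(\frac{\bar m}{2}-\frac{\psi'}{\psi}\right),\qquad
\psi''=\left(\Delta^2-2\gamma c_2S\right)\psi,\qquad \Delta^2=\frac{\bar m^2}{4}-\gamma^2c_0c_2. \label{lin}
\end{equation}
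If $\psi_1,\psi_2$ are independent solutions, the ratio of the two expressions $\psi_i'+(\gamma c_2H^2-\bar m/2)\psi_i$ is a differentially algebraic first integral. This holds for any number of components.

For $r=1$ the linear equation is Bessel's equation, and
\begin{equation}
H^2=\frac{1}{2\gamma c_2}\left(\bar m+m\,\frac{z}{Z_\nu}\frac{dZ_\nu}{dz}\right),\qquad
z=\frac2m\sqrt{2\gamma c_2C}\,a^{-m/2},\qquad \nu=\frac{2\Delta}{m}. \label{bessel}
\end{equation}
Here $Z_\nu(z)$ is any non-zero combination of $J_\nu(z)$ and $Y_\nu(z)$, and the ratio of its two coefficients is the integration constant. The formula holds on every interval where $H^2$ is positive and finite.

\paragraph{Solution for radiation and dust:}
Let the vacuum decay into radiation, $\gamma=4/3$, and let the dust density be $\rho_{m0}a^{-3}$. Then
\begin{equation}
H^2=\frac{1}{2c_2}\left(3-c_1+\frac{9z}{4Z_\nu}\frac{dZ_\nu}{dz}\right),\qquad
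z=\frac49\sqrt{c_2\rho_{m0}}\,a^{-3/2},\qquad \nu=\frac49\sqrt{(3-c_1)^2-4c_0c_2}. \label{raddust}
\end{equation}
This is the general solution of the problem left open in \cite{BPBP}, for $n=-4$. Suppose that $c_2>0$ and $\nu>0$. As $a\to\infty$, the right-hand side tends to the smaller root $H^2$ of $3H^2=\Lambda(H)$, unless $Z_\nu\propto J_\nu$, when it tends to the larger one.

\paragraph{Solution for dust, radiation and curvature:}
Let the vacuum interact with the dust. Then $S=C_1a^{-4}+C_2a^{-2}$, and (\ref{lin}) is Whittaker's equation for $z^{1/2}\psi$ in a variable $z\propto a^{-2}$.

\subsection{Case B: Resonant vacuum}

Put $H^2-h=a^{-2m/d}U$ and $\sigma=m(1-2/d)$. Equations (\ref{master}) and (\ref{caseB}) give $U'=2a^{-\sigma}(AU^{d/2}+C)$. Hence
\begin{equation}
I=\int\frac{dU}{AU^{d/2}+C}+\frac{2}{\sigma}a^{-\sigma}
\end{equation}
is a first integral. This is an instance of Chini's classical solvable case \cite{Kamke}. The calculation is valid for any real $d\neq0,2$. With $h=0$ and $d=-n$ it covers (\ref{res}).

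\subsection{Case C: Exceptional cubic vacuum}

Define $\eta$ by $S=\frac m3H_*^2\eta^3$, and use $mN/3$ in place of $N$. The equations become
\[
xx'=x^3-x^2-3x-1+\eta^3,\qquad \eta'=-\eta .
\]
For each cube root of unity $\omega$, let $\ell_\omega=(1+\omega\eta)x+1+\omega\eta+\omega^2\eta^2$. Direct differentiation gives
\[
\frac{\ell_\omega'}{\ell_\omega}=x-2-\omega\eta+\frac{\omega^2\eta^2-1}{x}.
\]
We therefore have the elementary first integral
\begin{equation}
I=\sum_{\omega^3=1}\omega^{-1}\ln \ell_\omega-3\eta .
\end{equation}
For $H_*<0$ and $C>0$, the curve $\ell_1=0$ is the expanding solution $H=|H_*|(1+\eta+\eta^2)/(1+\eta)$. It runs from a power-law singularity to a de Sitter phase. Cases B and C have Liouvillian first integrals, so for polynomial $f$ their planar systems fall within the scope of \cite{Demina}. What we prove below is that no other case exists.

\section{Singularities and integrability}\label{sing}

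\subsection{The singular solution for $n<-2$}

When the vacuum grows faster than $H^2$, the dominant balance in (\ref{master}) is $AH^d+Ca^{-m}\simeq0$. It does not involve $\dot H$, so the ARS algorithm provides no free resonance. The singular solutions can be found directly.

\medskip
\noindent\textbf{Proposition.} \emph{Let $f$ be real and $C^1$ for $H\geq0$, with $df/dH\sim dAH^{d-1}$ at infinity, where $A\neq0$ and $d>2$. Solutions with $H>0$ that extend to $a\to0$ exist if and only if $AC<0$. Each of them reaches $a=0$ at a finite time $t_0$, with}
\begin{equation}
H\sim|C/A|^{1/d}a^{-m/d},\qquad a\sim a_0(t-t_0)^{d/m}. \label{bang}
\end{equation}
\emph{They form an open set if $A>0$. There is exactly one such solution $H(a)$ if $A<0$.}
\medskip

\noindent\emph{Proof.} Put $H=\Theta\xi$ with $\Theta=|C/A|^{1/d}a^{-m/d}$, and $ds=|C|a^{-m}\Theta^{-2}dN$. Then $s\to-\infty$ as $a\to0$, and, uniformly in $\xi>0$,
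\[
\xi\frac{d\xi}{ds}=({\rm sgn}A)\,\xi^d+{\rm sgn}\,C+o(1)(1+\xi^d).
\]
Since $\int_0^\infty\xi\,d\xi/(1+\xi^d)$ is finite, a solution at very negative $s$ can stay away from the positive zeros of the leading part only for a bounded interval of $s$. If $AC>0$ there is no such zero, so no solution extends to $a\to0$.

If $AC<0$ the only zero is $\xi=1$. Follow the solutions towards $s=-\infty$. For $A>0$, every small interval around $1$ eventually traps the solutions that enter it. This gives existence, openness and $\xi\to1$.

For $A<0$, a solution that leaves such an interval cannot return, so again $\xi\to1$. The initial values that leave through the upper end and through the lower end form disjoint non-empty open sets, so some solution never leaves. It is unique because $\partial_\xi(d\xi/ds)$ is close to $-d$ near $\xi=1$, so two distinct solutions would separate exponentially. Integrating $dt=dN/H$ gives (\ref{bang}). \hfill$\square$
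\medskip

In particular, the non-singular de Sitter origin of the $H^4$ model does not survive when $S\neq0$. Along (\ref{bang}) the field equations give $\gamma\rho\sim-\gamma_1\rho_1$. The interacting fluid therefore has positive density only if the dominant conserved component is negative, as for positive curvature. A closed radiation universe with $n=-4$ and $c_2>0$ is an example, with $a\propto(t-t_0)^2$.

\subsection{Integrability conditions}

We now use the same balance, including its complex branches, to test integrability. Define
\[
F=\frac{f+S}{H},\qquad G=\frac1F,\qquad X=\partial_N+F\partial_H,\qquad Y=GX=\partial_H+G\partial_N .
\]
The test has three steps.

Step A: a first integral gives a solution $T$ of a linear equation, in the field that contains the coefficients of (\ref{master}).

Step B: near $a=0$, the function $T$ gives a symmetry $V$ whose expansion has single-valued coefficients.

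Step C: the equation for $V$ is solved. This is done in Section \ref{class}.

Step A is a known principle, which goes back to Drach and extends Singer's theorem \cite{Singer}; see \cite{Casale,Lei,CC}. We include a proof because our coefficient field contains arbitrary real powers.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\KK\supset\CC$ be a field of meromorphic germs in two variables $(p,q)$, closed under differentiation. Let $G\in\KK$, $Y=\partial_p+G\partial_q$ and $G_i=\partial_q^iG$. If $Y$ has a non-constant differentially algebraic first integral $I$, then there is $T\in\KK$ with}
\begin{equation}
YT+2G_1T+G_3=0. \label{T0}
\end{equation}

\noindent\emph{Proof.} The identity $Y\partial_q=\partial_qY-G_1\partial_q$ gives three implications:
\begin{itemize}
\item if $J$ is non-constant and $YJ=0$, then $M=J_q\neq0$ solves $YM+G_1M=0$;
\item for any such $M\neq0$, the function $B=M_q/M$ solves $YB+G_1B+G_2=0$;
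\item for any such $B$, the function $T=B_q-B^2/2$ solves (\ref{T0}).
\end{itemize}
It is therefore enough to find one of $J,M,B,T$ in $\KK$.

Starting from $J=I$ we get a solution $t_0$ of (\ref{T0}), possibly outside $\KK$. By Leibniz's rule its derivatives $t_j=\partial_q^jt_0$ satisfy
\begin{equation}
Yt_j=-\sum_{i\geq0}\frac{G_{i+1}}{(i+1)!}L_it_j . \label{jets}
\end{equation}
Here $L_it_j$ is the $j$th derivative at $z=0$ of $vt_z+2v_zt+v_{zzz}$, with $v=z^{i+1}$ and $t=\sum t_jz^j/j!$.

Regard the $t_j$ as indeterminates of weight $j+2$, and the $L_i$ as $\KK$-linear derivations. Then $L_0$ multiplies by the weight, and $L_i$ lowers it by $i$. The $L_i$ represent the vector fields $z^{i+1}\partial_z$, so $[L_1,L_i]$ is a non-zero multiple of $L_{i+1}$ for $i\geq2$. Also $L_{j+2}t_j=(j+3)!$ and $L_{j+2}t_l=0$ for $l<j$. It follows that no non-constant polynomial is annihilated by both $L_1$ and $L_2$.

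The functions $t_j$ are algebraically dependent over $\KK$. Take the least $j$ for which $t_0,\dots,t_j$ are dependent. Their relations form a principal ideal $(\PP)$, which is preserved by $Y$. Since $Y$ does not raise the weight, $Y\PP=c\PP$ with $c\in\KK$.

Write $\PP=\PP_w+\PP_{w-1}+\dots$ by weight, and normalise one coefficient of $\PP_w$ to $1$. Let $Y_0$ be $Y$ acting on coefficients only. At weight $w$ we find $c=-wG_1$ and $Y_0\PP_w=0$. If $\PP_w$ has a non-constant coefficient, we have found $J$. Otherwise, at weight $w-1$,
\[
(Y_0+G_1)\PP_{w-1}=\tfrac12G_2L_1\PP_w .
\]
If $L_1\PP_w\neq0$, a constant multiple of a coefficient of $\PP_{w-1}$ is a solution $B$. If $L_1\PP_w=0$ and $\PP_{w-1}\neq0$, a coefficient is a solution $M$. In the remaining case $L_2\PP_w\neq0$, and at weight $w-2$,
\[
(Y_0+2G_1)\PP_{w-2}=\tfrac16G_3L_2\PP_w ,
\]
which gives $T$. \hfill$\square$
\medskip

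We take $\KK=\CC(H,a^{m_1},\dots,a^{m_r})$, with $H^n$ adjoined in the case of Theorem 2. With $(p,q)=(H,N)$, integrability gives $T\in\KK$ such that
\begin{equation}
T_H+GT'+2G'T+G'''=0. \label{T}
\end{equation}
From now on a prime means $\partial_N$ at fixed $H$.

For Step B we use formal series. If $\MM$ is a field, let $\MM((a))$ be the field of series $\sum g_sa^s$ with $g_s\in\MM$ and real exponents, only finitely many of which lie below any given bound. The \emph{order} of a series is its least exponent, and $o(1)$ denotes a series of positive order. We substitute
\begin{equation}
H=e+\Theta\xi,\qquad e\in\CC,\qquad 0\ne\Theta\in\CC((a)). \label{scale}
\end{equation}
For rational $f$ we take $\MM=\CC(\xi)$. For Theorem 2 we take $e=0$, and $\MM$ is the field of meromorphic functions on the Riemann surface of $\ln\xi$. In both cases $\KK$ embeds in $\MM((a))$, with
\[
\partial_H=\Theta^{-1}\partial_\xi,\qquad \partial_N=a\partial_a-(\Theta'/\Theta)\,\xi\partial_\xi .
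\]
Note that $\partial_N$ does not lower the order. Moreover
\begin{equation}
X=a\partial_a+\FF\partial_\xi,\qquad \FF=F/\Theta-(\Theta'/\Theta)\xi . \label{FF}
\end{equation}

Suppose that
\begin{equation}
F/\Theta=a^{-\sigma}\left(\phi(\xi)+o(1)\right),\qquad\sigma>0. \label{fast}
\end{equation}
We call a simple zero of $\phi$ a \emph{balance point} if all coefficients of $F$ are holomorphic there. The next lemma is an algebraic version of the holonomy arguments used for transversely affine and projective foliations \cite{BT,Casale}.

\medskip
\noindent\textbf{Lemma 2.} \emph{Assume (\ref{fast}), that a balance point exists, and that $T\in\MM((a))$ solves (\ref{T}). Then:}

(i) \emph{either $T=-\sigma^2/2+o(1)$, or $T=Qa^{-2\sigma}(1+o(1))$ with a constant $Q\neq0$;}

(ii) \emph{there is $V=a^\sigma(1+o(1))$ in $\MM((a))$ such that}
\begin{equation}
V_H+GV'=G'V, \label{V}
\end{equation}
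\emph{and the coefficients of $FV$ are holomorphic at every balance point.}
\medskip

\noindent\emph{Proof.} We first work with series whose coefficients are meromorphic germs at a balance point $\xi_0$.

\emph{Every first integral of this form is constant.} Let $J_\xi=-\Theta GJ'$. Since $\Theta G=a^\sigma(1/\phi+o(1))$, the leading coefficient of $J$ is constant. If $J\notin\CC$, we may subtract a constant and assume $J=ca^s+\dots$ with $c\in\CC$ and $cs\neq0$. The coefficient of $a^{s+\sigma}$ in $J$ then has derivative $-cs/\phi$. This is impossible, because $1/\phi$ has a non-zero residue at $\xi_0$.

\emph{A local solution of (\ref{V}) exists.} We solve $X\zeta=\lambda\zeta$ with $\lambda=a^{-\sigma}\sum_{s\geq0}\lambda_sa^s\in\CC((a))$ and $\zeta=\sum_{s\geq0}\zeta_sa^s$, where each $\zeta_s$ is holomorphic at $\xi_0$. The exponents range over the semigroup generated by $\sigma$ and the exponents of $a^\sigma\FF$.

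At leading order, $\lambda_0=\phi_\xi(\xi_0)$ and $\zeta_0$ is a local coordinate in which $\phi\partial_\xi=\lambda_0\zeta_0\partial_{\zeta_0}$. At order $s>0$ the equation is
\[
\lambda_0(\zeta_0\partial_{\zeta_0}-1)\zeta_s=\lambda_s\zeta_0+\text{known holomorphic terms}.
\]
We choose $\lambda_s$ to cancel the term linear in $\zeta_0$, and then solve for $\zeta_s$.

Now $X(\zeta/\zeta_H)=F_H\,\zeta/\zeta_H$, and (\ref{V}) is equivalent to $X(FV)=F_HFV$. Hence $V=\lambda_0G\zeta/\zeta_H$ solves (\ref{V}). It equals $a^\sigma(1+o(1))$, and $FV$ has holomorphic coefficients.

\emph{Proof of (i).} Differentiating (\ref{V}) gives $YV'=G''V$ and $YV''=G'''V+G''V'-G'V''$. Together with (\ref{T}), these show that
\begin{equation}
Q=TV^2+VV''-\tfrac12V'^2 \label{Q}
\end{equation}
is a first integral, hence a constant. Thus $T=Q/V^2-\sigma^2/2+o(1)$, which is (i).

\emph{Proof of (ii).} Write $V=a^\sigma(1+\sum_{s>0}v_sa^s)$, and assume that $v_t\in\MM$ for all $t<s$. Since $V_\xi=\Theta(G'V-GV')$ and $\sigma>0$, we have $dv_s/d\xi\in\MM$.

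If $Q\neq0$, the coefficient of $a^s$ in (\ref{Q}) gives $2Qv_s\in\MM$. If $Q=0$, the coefficient of $a^{2\sigma+s}$ gives
\[
\left[-\sigma^2+\sigma^2+(\sigma+s)^2-\sigma(\sigma+s)\right]v_s=s(s+\sigma)v_s\in\MM .
\]
By induction, $V\in\MM((a))$. At any other balance point, the ratio of $V$ to the local solution constructed there is a first integral, hence a constant. So $FV$ has holomorphic coefficients at that point too. \hfill$\square$

\section{Classification of the integrable models}\label{class}

\subsection{Rational vacuum}

Assume the hypotheses of Theorem 1, and suppose that (\ref{master}) is integrable.

\paragraph{The vacuum term has no finite pole:}
Suppose that $f$ has a pole of order $k$ at $H=e$. We use (\ref{scale}) with $\Theta=a^\beta$, for $-m/d\leq\beta\leq m/k$. For all these $\beta$ the series $f+S$ has order $-m$. Hence $\Theta G=\Theta H/(f+S)$ has order at least $m(1-2/d)>0$.

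By (\ref{T}), $T_\xi$ then has order greater than $s=\min({\rm ord}\,T,0)$. Therefore
\begin{equation}
T=ca^s+\text{terms of higher order},\qquad c\in\CC, \label{princ}
\end{equation}
where $c\neq0$ if $s<0$.

The order of a polynomial $\sum g_i(H-e)^i$ with $g_i\in\CC((a))$ is $\min_i({\rm ord}\,g_i+i\beta)$, which is continuous in $\beta$. The same continuity holds for a non-zero rational function. Applying this to $T-ca^s$ shows that the term $ca^s$ in (\ref{princ}) is locally independent of $\beta$. It is therefore the same at both ends of the interval.

Lemma 2 applies at both ends. At $\beta=-m/d$ we have $\phi=(A\xi^d+C)/\xi$ and $\sigma=m(1-2/d)<m$. At $\beta=m/k$, write $f\sim b(H-e)^{-k}$. The balance points are the roots of $b\xi^{-k}+C$, and $\sigma=m(1+1/k)$ if $e\neq0$, while $\sigma=m(1+2/k)$ if $e=0$. In both cases $\sigma>m$.

By Lemma 2(i), the term $ca^s$ determines $\sigma$. This is a contradiction. Hence $f=\sum_{i=0}^df_iH^i$ is a polynomial, with $f_d=A$.

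\paragraph{The symmetry is polynomial:}
Take $H=a^{-m/d}\xi$ and $\sigma=m(1-2/d)$, and let $V$ be given by Lemma 2. The balance points are the $d$ roots of $A\xi^d+C$.

At every other point of the Riemann sphere, the forms $\Theta G\,d\xi$ and $\Theta G'd\xi$ have holomorphic coefficients. This includes $\xi=\infty$, since the coefficients of $\Theta G$ and $\Theta G'$ are $O(\xi^{1-d})$ and $d\geq3$. The vector field $\xi\partial_\xi$ is holomorphic on the sphere. By induction on the order in (\ref{V}), the coefficients of $V$ are holomorphic at all these points.

Together with Lemma 2(ii), this shows that the coefficients of $W=(f+S)V$ are polynomials in $\xi$ of degree at most $d$. So $W$ is a polynomial in $H$ over $\CC((a))$, and we can write
\[
W=\mu(f+S)+E,\qquad \deg_HE<d,\qquad \mu=V|_{\xi=\infty}=a^\sigma(1+o(1)).
\]
Equation (\ref{V}) becomes $HW'+(f+S)W_H-f_HW=0$, that is,
\begin{equation}
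Ef_H-(E_H+\mu'H)f=(E_H+\mu'H)S+H(\mu S'+E'). \label{E}
\end{equation}
If $E$ had degree $l\geq3$, the term $Ef_H-E_Hf$, of degree $d+l-1$, could not be cancelled. Hence $E=e_2H^2+e_1H+e_0$. The coefficients of $H^{d+1}$ and $H^0$ give
\begin{equation}
\mu'=(d-2)e_2,\qquad f_1e_0=(f_0+S)e_1. \label{ends}
\end{equation}
In particular, $e_2$ has order $\sigma$.

\paragraph{Degree $d\geq4$:}
The coefficients of $H^d$ and $H^{d-1}$ in (\ref{E}) give
\[
(d-1)Ae_1=f_{d-1}e_2,\qquad
dAe_0+(d-2)f_{d-1}e_1-2f_{d-2}e_2=\begin{cases}e_2',&d=4,\\ 0,&d\geq5.\end{cases}
\]
So $e_1/e_2$ is constant and $e_0$ has order at least $\sigma$. By (\ref{ends}), $e_1$ has order at least $\sigma+m$. Therefore $e_1=0$ and $f_{d-1}=0$.

If $d=4$, the coefficient of $H^2$ now reads $-3f_1e_2=0$. Thus $f$ is even, which is Case A.

If $d\geq5$, then $E=e_2(H^2-h)$ with $h$ constant, and (\ref{E}) becomes
\[
(H^2-h)f_H-dHf=H\left(dS+\frac{\mu S'}{e_2}\right)+\frac{e_2'}{e_2}H(H^2-h).
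\]
The left side does not depend on $a$. From the coefficient of $H^3$, $e_2'/e_2$ is constant, so $e_2=(m/d)a^\sigma$ and $\mu=a^\sigma$. From the coefficient of $H$, the sum $S+S'/m=\sum(1-m_j/m)C_ja^{-m_j}$ is constant. Hence $r=1$ and the sum vanishes.

We are left with $(H^2-h)f_H-dHf=\sigma H(H^2-h)$. Its solution is (\ref{caseB}), which is a polynomial only if $d$ is even or $h=0$. This is Case B.

\paragraph{Degree $d=3$:}
Rescaling $N$ and $H$, we may assume $m=3$, $\sigma=1$ and $A=1$. Put $b=f_0+S$ and $c=f_1$. Equation (\ref{E}) is equivalent to
\begin{gather}
\mu'=e_2,\qquad e_2'=-f_2e_2+2e_1,\qquad e_1'=-2ce_2+f_2e_1+3e_0, \label{c1}\\
e_0'=2f_2e_0-3be_2-\mu b',\qquad ce_0=be_1. \label{c2}
\end{gather}
By (\ref{c1}), $e_1$ and $e_0$ have order at least $1$. The last equation then shows that $e_1$ has order at least $4$. Hence $f_2=-1$.

If $c=0$, we find in turn $e_1=e_0=0$, $\mu=e_2=a$ and $b'=-3b$. This is Case B with $h=0$.

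Let $c\neq0$. Write $e_2=\sum\nu_sa^s$, with $\nu_1=1$, and put $D_s=s^2-1+4c$. From (\ref{c1}),
\[
\mu=\sum\frac{\nu_s}{s}a^s,\qquad e_1=\frac12\sum(s-1)\nu_sa^s,\qquad e_0=\frac16\sum D_s\nu_sa^s .
\]
Thus $\nu_s=0$ for $1<s<4$, and $\mu=a(1+O(a^3))$. The first equation of (\ref{c2}) reads
\[
(\mu^3b)'=-\mu^2(e_0'+2e_0)=O(a^3).
\]
So $b=Ca^{-3}+O(1)$, which means that $r=1$. With $b=Ca^{-3}+f_0$, the two equations (\ref{c2}) give
\[
3C(s+2)\nu_{s+3}=-(s+3)\left[\tfrac16(s+2)D_s+3f_0\right]\nu_s=\left[cD_s-3(s-1)f_0\right]\nu_s .
\]
Whenever $\nu_s\neq0$, it follows that
\[
D_s\left[c+\tfrac16(s+2)(s+3)\right]+12f_0=0 .
\]
This applies to $s=1$. It also applies to $s=4$, because $9C\nu_4=4c^2\neq0$. Hence
\[
4c(c+2)=-12f_0=(15+4c)(c+7),
\]
so $c=-3$ and $f_0=-1$. This is Case C, and Theorem 1 is proved.

\subsection{Power-law vacuum}

We now prove the ``only if'' part of Theorem 2. Put $d=-n$, so that
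\[
f=AH^d-\frac{\bar m}{2}H^2+f_0,\qquad A=\frac{\gamma c_2}{2},\qquad f_0=\frac{\gamma c_0}{2}.
\]
The hypotheses imply $\sigma=m(1-2/d)>0$ and $e^{4\pi i/d}\neq1$. Suppose that (\ref{master}) is integrable and $d\neq4$.

Choose $\Theta\in\CC((a))$ with $A\Theta^d=-(f_0+S)$, and put $H=\Theta\xi$. In (\ref{FF}) we then have $\FF=\chi/\epsilon$, where
\[
\chi=\varphi-\delta\xi,\qquad \varphi=\frac{\xi^d-1}{\xi},\qquad
\epsilon=\frac{\Theta^{2-d}}{A}=\epsilon_0a^\sigma(1+o(1)),\qquad
\delta=\epsilon\left(\frac{\bar m}{2}+\frac{\Theta'}{\Theta}\right).
\]
The points $\ln\xi_j=2\pi ij/d$ are balance points, so Lemma 2 gives $V$.

Since $X(FV)=F_HFV$, the series $w=FV/\Theta$ satisfies $a\partial_aw+\FF w_\xi-\FF_\xi w=0$. Write $w=U\chi/\epsilon_0$. Then $U=1+o(1)$ belongs to $\MM((a))$, and
\begin{equation}
U_\xi=-\frac{\epsilon\,a\partial_aU}{\chi}+\frac{\epsilon\,\delta'\,\xi\,U}{\chi^2}. \label{U}
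\end{equation}

Suppose that $\delta\neq0$. Let $t>0$ be the smaller of the orders of $\delta$ and $U-1$. Let $\delta_t$ and $u_t$ be the coefficients of $a^t$ in these two series; they are not both zero. The right side of (\ref{U}) has order at least $t+\sigma$, so $u_t$ is constant. At order $t+\sigma$,
\[
\frac{du_{t+\sigma}}{d\xi}=\epsilon_0t\left(-\frac{u_t}{\varphi}+\frac{\delta_t\xi}{\varphi^2}\right).
\]
The function $u_{t+\sigma}$ is meromorphic at every $\xi_j$, so the right side has zero residue there. This gives
\[
-\frac{u_t}{d}\,\xi_j^2+\frac{(4-d)\delta_t}{d^2}\,\xi_j^4=0 .
\]
Take $j=0$ and $j=1$. Since $d\neq4$ and $\xi_1^2\neq\xi_0^2$, we obtain $u_t=\delta_t=0$, a contradiction.

Hence $\delta=0$, which means that $f_0+S$ is a constant multiple of $a^{-d\bar m/2}$. Since $S$ is not constant, this is exactly (\ref{res}). Theorem 2 is proved.

\subsection{Inverse powers with two fluids}

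For $n=1$ and $n=2$ all the $\xi_j^2$ coincide, and the last argument gives no condition. We therefore prove Theorem 3 by studying invariant algebraic curves, using Puiseux series at infinity as in \cite{Demina}.

Put $y=Ca^{-m}$, so that $X=-my\partial_y+F\partial_H$. If (\ref{master}) is integrable, Lemma 1 with $(p,q)=(N,H)$ gives $R\in\CC(H,y)$ with
\begin{equation}
XR+2F_HR+F_{HHH}=0. \label{R}
\end{equation}

\paragraph{$R$ is a Laurent polynomial:}
Suppose that $R$ has a pole along an irreducible curve other than $H=0$ and $y=0$. The curve is invariant, since otherwise $XR$ would have a pole of higher order than the other terms. Neither $H$ nor $y$ is constant on it. It therefore defines an algebraic function $y(H)$ with
\[
\frac{H}{y}\frac{dy}{dH}=-\frac{mH^2}{f+y}.
\]

Let $y\sim\kappa H^s$ be a branch at infinity, where $s$ is rational. The left side tends to $s$. If $s>2$ the right side tends to $0$, and if $s<2$ it tends to the irrational number $2m/\bar m$. Hence $s=2$, and $\kappa=(\bar m-m)/2$.

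If two branches differed by a leading term proportional to $H^{2-t}$, subtracting their equations would give $t=-4\kappa/m$, which is irrational. So there is only one branch. The curve is then $y=-P(H)$, with $P$ rational and $P\sim-\kappa H^2$, and
\[
f=P-mHP/P_H .
\]

Every finite pole of $P$ is a pole of $f$, so $P$ is a Laurent polynomial. If $P$ were a polynomial it would be quadratic, and $f$ would be regular at $H=0$. Hence $P$ has a pole at $0$ and a zero elsewhere. Then $P_H/P$ has at least two simple poles and behaves as $2/H$ at infinity, so it vanishes at some finite $H\neq0$. At that point $f$ has a pole, which is a contradiction. Thus $R$ is a Laurent polynomial in $H$ and $y$.

\paragraph{No Laurent polynomial solves (\ref{R}):}
Let $k\geq1$ be the order of the pole of $f$. Comparing the lowest powers of $H$ in (\ref{R}) gives
\begin{equation}
R=-\frac{(k+1)(k+3)}{2H^2}+O(H^{-1}),\qquad H\to0. \label{low}
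\end{equation}
Give $H$ weight $1$ and $y$ weight $2$. The top-weight part of $F$ is $\hat F=y/H-\bar mH/2$. Let $\hat X$ be the corresponding vector field. It has the first integral
\[
Z=y^{-\bar m/m}(H^2-y/\kappa),
\]
which is homogeneous of non-zero weight.

The function $-\frac32H^{-2}$ solves (\ref{R}) with $F$ replaced by $\hat F$. By (\ref{low}), $R+\frac32H^{-2}$ contains the monomial $H^{-2}$, so its top-weight part $D\neq0$ has weight at least $-2$. It follows that $\hat XD+2\hat F_HD=0$.

Therefore $D/Z_H^2$ is a homogeneous first integral of $\hat X$, and so it is a constant multiple of a power $Z^s$. This gives
\[
D\propto H^2\,y^{-(s+2)\bar m/m}(H^2-y/\kappa)^s .
\]
This is a Laurent polynomial only if $s$ is a non-negative integer and $(s+2)\bar m/m$ is an integer. That is impossible when $\bar m/m$ is irrational, and Theorem 3 is proved.

\section{Conclusions}\label{con}

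We have classified the running vacuum cosmologies that can be solved in closed form in the presence of conserved fluids or curvature, for all rational $\Lambda(H)$ growing faster than $H^2$. Only the even quartic law is solvable for every matter content, and with radiation and dust its general solution is (\ref{raddust}). The other two families allow a single conserved component, and their coefficients are tied to its equation of state. Among these laws, the even quartic is therefore the only solvable one once two conserved components appear in (\ref{master}).

For the family (\ref{family}) with $|n|>2$ and $c_0c_2\neq0$, the model is solvable only when $n=-4$. In particular, for $n>2$ and $c_0c_2\neq0$ the two-fluid series of \cite{BPBP} cannot be replaced by a finite formula for the general solution. For $n<-2$, where those series do not apply, every solution that extends to $a\to0$ behaves as $a\propto(t-t_0)^{|n|/m}$.

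Our classification does not cover $-2<n<0$. This range includes the linear law $n=-1$, which for $r=1$ reduces to an equation of Emden--Fowler type; such equations have isolated solvable cases \cite{PZ}. The values $n=2/j$, with $j$ a positive integer, are covered only to the extent of Theorem 3. Throughout, we have assumed that the vacuum exchanges energy with one fluid only.

\end{document}
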